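\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}

\title{Online Matching with Timeouts:\\ Optimal Analyses of Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Online Matching with Timeouts}
\institute{}
\maketitle

\begin{abstract}
Chen, Immorlica, Karlin, Mahdian, and Rudra (2009) introduced matching with timeouts, in which an edge must be probed to learn whether it can be matched, and each vertex tolerates only a limited number of probes. For adversarial online arrivals, Brubach, Grammel, Ma, and Srinivasan (2021) gave a $\frac12$-competitive algorithm. The ratio $1-\frac1e$ of ordinary online matching was known at two extremes: unlimited probes, or one probe per arrival with equal or decomposable success probabilities.

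We settle the problem for equal success probabilities. Ranking achieves the optimal ratio $1-\frac1e$ with arbitrary offline weights and arbitrary timeouts on \emph{both sides} of the graph, against an offline policy that may probe the edges in any order. We also prove the same ratio whenever the selection probabilities that the algorithm can induce at each arrival form a polymatroid. This covers matroid constraints on the probes and pages with several advertising positions, with no assumption that probabilities are small or inventories are large.
\end{abstract}

\section{Introduction}

Bob has a leaking pipe and opens a home-services app. The app proposes a plumber. If Bob declines, it proposes another, and after three or four proposals Bob gives up. Plumbers have limited patience too, and one who has been sent several fruitless leads will log off for the day. The app must decide whom to propose to Bob, and in what order, before it knows who else will need a plumber.

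Without refusals, this is the Online Bipartite Matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}. The plumbers are \emph{offline vertices}, and the customers are \emph{online vertices} arriving in an adversarial order. The Ranking algorithm fixes a random order of the offline vertices and gives each arrival its first available neighbor. It obtains a $1-\frac1e$ fraction of the optimum in expectation, and no algorithm has a better \emph{competitive ratio}.

Mehta and Panigrahi~\cite{MP} added refusals by letting each proposal, or \emph{probe}, succeed with some probability. In their model an arrival gets a single probe. Goyal and Udwani~\cite{GU} showed that if the probabilities are equal, or more generally decomposable, then Ranking keeps the ratio $1-\frac1e$ against an offline policy that faces the same uncertainty.

Customers like Bob, who allow a few probes, are modeled by the \emph{timeouts} of Chen et al.~\cite{CIKMR}. If there is no limit on the probes, the problem is easy: probing in rank order simply runs Ranking on the graph of successful edges. Between one probe and unlimited probes, however, the best published guarantee that we know for adversarial arrivals is the ratio $\frac12$ of Brubach et al.~\cite{BGMS}, even for equal probabilities. Do timeouts make online matching harder, or can we still achieve $1-\frac1e$?

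\subsection{Our Results}

We first show that \emph{Ranking is $(1-\frac1e)$-competitive for equal probabilities and arbitrary timeouts on both sides} (Theorem~\ref{thm:timeouts}). If only online vertices have timeouts, each of them may have its own success probability. The algorithm needs to know neither the probabilities nor the timeouts. The benchmark knows the whole instance and may interleave the probes of different online vertices, so the theorem also gives a $(1-\frac1e)$-approximation for the offline problem on these instances.

The classical analysis of Ranking relies on the fact that adding an offline vertex never hurts an online vertex. With timeouts this is false. A failed probe of the new vertex may use up the patience that would have led to a match. We work with a different event, namely that an online vertex is \emph{closed}: it is either matched or out of patience. Adding an offline vertex never destroys this event. Moreover, a closed vertex $v$ is matched with conditional probability at least as large as the probability that the benchmark matches $v$. These two facts replace the classical monotonicity with no loss in the ratio.

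We then show that \emph{Ranking is $(1-\frac1e)$-competitive for polymatroid arrivals} (Theorem~\ref{thm:poly}). Here each arrival reveals a polymatroid, and the algorithm picks from it the probabilities with which the offline vertices are selected. Examples include sequential probes under a matroid constraint and a random timeout, and a page of advertisements with position-dependent click probabilities. The decomposable model of Goyal and Udwani~\cite{GU} is the case of one position.

A new difficulty arises in this model. An offline vertex now gets a varying share of each arrival, and its failure at one arrival is correlated with its shares of later ones. We prove that this correlation is always favorable. Given that a vertex failed, its competitors are more likely to have succeeded and left.

Both theorems are tight, because both models contain Online Bipartite Matching. They do not cover arbitrary edge probabilities combined with finite timeouts. We leave the optimal ratio for that case open when only online vertices have timeouts. When offline vertices have timeouts as well, no constant ratio is possible (Appendix~\ref{app:unequal}).

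\begin{table}[t]
\centering
\caption{Competitive ratios for adversarial arrivals against adaptive offline policies. New bounds are in bold. A dash means that we know of no earlier bound.}
\begin{tabular}{l@{\qquad}l@{\quad}c@{\quad}l}
\toprule
One probe per arrival {\scriptsize (equal or decomposable)} & $1-\frac1e$ \cite{GU} & & \\[.5ex]
Online timeouts {\scriptsize (one probability per arrival)} & $\frac12$ \cite{BGMS} & $\to$ & $\bm{1-\frac1e}$ \\[.5ex]
Timeouts on both sides {\scriptsize (equal)} & -- & $\to$ & $\bm{1-\frac1e}$ \\[.5ex]
Polymatroid arrivals & $\frac12$ (greedy, cf.~\cite{GNR}) & $\to$ & $\bm{1-\frac1e}$ \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

The algorithm is the vertex-weighted Ranking of Aggarwal et al.~\cite{AGKM}, and we split its gain as Devanur, Jain, and Kleinberg~\cite{DJK} do. For one probe per arrival, Huang et al.~\cite{HJSSWZ} described the outcome at an offline vertex through the set of all neighbors that would probe it. Lemma~\ref{lem:reach} extends their description to timeouts. We also use the fact that the top vertices of the order evolve independently of the others. This goes back to Karp et al.~\cite{KVV}, and Bei, Tang, and Wu~\cite{BTW} recently used it for reusable resources. Hathcock et al.~\cite{HJPSZ} analyzed Ranking for offline agents with matroid rank valuations. Their submodular structure is on the offline side and their outcomes are deterministic.

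Unequal probabilities with one probe per arrival were studied by Mehta, Waggoner, and Zadimoghaddam~\cite{MWZ}, Huang and Zhang~\cite{HZ}, and Goyal and Udwani~\cite{GU} when the probabilities are small, and by Udwani~\cite{U26} when they are arbitrary. Udwani~\cite{U24} reduced several special cases to deterministic matching, and showed that the natural extension of Ranking falls below $1-\frac1e$ in general. For online assortment, Golrezaei, Nazerzadeh, and Rusmevichientong~\cite{GNR} obtained a ratio that tends to $1-\frac1e$ for large inventories and equals $\frac12$ for unit inventories.

Timeouts are better understood under milder arrival models. In the offline problem, Adamczyk~\cite{Ada} proved that greedy is a $\frac12$-approximation. Bansal et al.~\cite{BGLMNR} treated edge weights and arrivals from a known distribution. Borodin, MacRury, and Rakheja~\cite{BMR} considered arrivals in random order.

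\subsection{Paper Outline}

Section~\ref{sec:prelim} defines the two models and the algorithm. Section~\ref{sec:bench} derives the constraints on the benchmark that we need. Section~\ref{sec:ranking} analyzes Ranking. Appendix~\ref{app:examples} verifies the examples of polymatroid arrivals, and Appendix~\ref{app:unequal} proves the impossibility result for offline timeouts.

\section{Preliminaries}
\label{sec:prelim}

Let $x^+=\max\{x,0\}$ and $z(S)=\sum_{u\in S}z_u$. For a set function $f$, let $f(u\mid H)=f(H\cup\{u\})-f(H)$. If $f$ is monotone and submodular, then
\begin{equation}
\label{eq:submod}
f(u\mid H')\ \ge\ f(u\mid H)\qquad\text{for all $u$ and all $H'\subseteq H$.}
\end{equation}
This includes the case $u\in H$, where the right-hand side is zero.

\subsection{Model}

In both models, a finite set $U$ of offline vertices with weights $w_u>0$ is known in advance. The online vertices $V$ arrive one at a time. The instance and the arrival order are fixed before any random choice is made. The objective is the total weight of matched offline vertices.

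\smallskip\noindent
\emph{Timeouts.~}
We are given a bipartite graph on $U$ and $V$. Each edge $(u,v)$ is \emph{good} independently with probability $p_{uv}\in(0,1]$. Each vertex $i\in U\cup V$ has a timeout $k_i\in\{1,2,\dots\}\cup\{\infty\}$. It is \emph{active} while it is unmatched and has taken part in fewer than $k_i$ probes. An edge may be probed once, and only while both endpoints are active. If a probed edge is good, its endpoints are matched. The edges of $v$ are revealed when $v$ arrives, and an online algorithm can probe them only at that time.

We call an instance \emph{uniform} if both of the following hold.
\begin{enumerate}
\item All edges at an online vertex $v$ have the same probability $p_v$.
\item All edges at an offline vertex with a finite timeout have the same probability.
\end{enumerate}
An instance with equal probabilities is uniform for any timeouts. So is an instance with $p_{uv}=p_v$ and no offline timeouts.

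\smallskip\noindent
\emph{Polymatroid Arrivals.~}
Each offline vertex $u$ has a known \emph{conversion rate} $q_u\in(0,1]$. On arrival, $v$ reveals a monotone submodular function $f_v:2^U\to[0,1]$ with $f_v(\emptyset)=0$. The algorithm picks a vector $z$, supported on the unmatched offline vertices, from the polymatroid
\[
\mathcal P(f_v)=\big\{z\in\mathbb R_{\ge0}^U:\ z(S)\le f_v(S)\text{ for all }S\subseteq U\big\}.
\]
Then $v$ \emph{selects} at most one offline vertex, selecting $u$ with probability $z_u$. A selected vertex $u$ is matched to $v$ with probability $q_u$. In any case $v$ then leaves. Each arrival uses fresh randomness. To share notation between the models, we set $q_u=1$ in the model with timeouts.

\smallskip\noindent
\emph{Benchmarks and Competitive Analysis.~}
An \emph{offline policy} knows the whole instance and obeys the rules above, but it is not bound by the arrival order. It learns random outcomes only through its own actions, and it may be adaptive and randomized. With timeouts, it may probe edges in any order. With polymatroid arrivals, it serves each online vertex at most once, in an order that it chooses adaptively.

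Fix an optimal offline policy, and let $\sigma_u$ be the probability that it matches $u$. Its expected objective is $\OPT=\sum_u w_u\sigma_u$. An online algorithm with expected objective $\ALG$ is $\Gamma$-competitive if $\ALG\ge\Gamma\cdot\OPT$ on every instance.

If all probabilities equal one, the first model is Online Bipartite Matching. So is the second if $q_u=1$ and $f_v(S)$ indicates whether $S$ contains a neighbor of $v$. Hence no ratio above $1-\frac1e$ is possible in either model~\cite{KVV}.

\subsection{Existing Algorithms}

\noindent\textbf{Ranking.~}
Let $g(y)=e^{y-1}$. Each offline vertex $u$ independently draws a uniform rank $y_u\in[0,1]$, which determines its \emph{offer}
\[
c_u=q_uw_u\big(1-g(y_u)\big).
\]
The offers are distinct with probability one, and we assume this throughout.

\smallskip\noindent\textbf{Ranking with Timeouts.~}
When $v$ arrives, list its active neighbors in decreasing order of offers. Probe them in this order until $v$ is matched, $v$ times out, or the list ends.

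\smallskip\noindent\textbf{Ranking with Polymatroid Arrivals.~}
When $v$ arrives, let $A$ be the set of unmatched offline vertices. Set $z_u=0$ for $u\notin A$, and
\[
z_u=f_v\big(u\mid\{j\in A:c_j>c_u\}\big)\qquad\text{for }u\in A.
\]
This is the greedy vector of Edmonds~\cite{Edm}, which lies in $\mathcal P(f_v)$.

\section{Constraints on the Benchmark}
\label{sec:bench}

\subsection{Timeouts}

Consider a uniform instance. Let $x_{uv}$ be the probability that the offline policy matches $u$ to $v$, so that $\sigma_u=\sum_v x_{uv}$. For an online vertex $v$, let
\[
s_v=1-(1-p_v)^{k_v},
\]
with $s_v=1$ if $k_v=\infty$. For a set $N$ of neighbors of an offline vertex $u$, let $N'$ consist of the first $\min\{k_u,|N|\}$ members of $N$ to arrive, and let
\[
\varphi_u(N)=1-\prod_{v\in N'}(1-p_v).
\]

\begin{lemma}
\label{lem:bench-timeouts}
For every online vertex $v$, we have $\sum_u x_{uv}\le s_v$. For every offline vertex $u$ and every set $N$ of its neighbors, we have $\sum_{v\in N}x_{uv}\le\varphi_u(N)$.
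\end{lemma}

\begin{proof}
Let $F$ be a set of edges at a vertex with timeout $k$. At most one edge of $F$ is matched, so $\sum_{e\in F}x_e$ is the probability that some edge of $F$ is matched.

Suppose that all edges of $F$ have probability $p$. Given the history, each probe in $F$ succeeds with probability $p$. We may therefore decide these probes by reading successive entries of a sequence of independent coins of bias $p$. The policy reads at most $\min\{k,|F|\}$ entries, so
\[
\sum_{e\in F}x_e\le1-(1-p)^{\min\{k,|F|\}}.
\]
By uniformity, this proves the first claim, and also the second when $k_u<\infty$. When $k_u=\infty$, the second claim holds because $\varphi_u(N)$ is the probability that some edge between $u$ and $N$ is good.
\qed
\end{proof}

\subsection{Polymatroid Arrivals}

Let $Z_v=(Z_{uv})_{u\in U}\in\mathcal P(f_v)$ be the random vector that the offline policy picks for $v$, with $Z_v=0$ if it never serves $v$. Then
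\begin{equation}
\label{eq:sigma}
\sigma_u=q_u\sum_{v\in V}\E[Z_{uv}].
\end{equation}
We need one constraint for each side of the graph.

\begin{lemma}
\label{lem:bench-offline}
For every $u\in U$ and every fixed vector $m\in[0,1]^V$,
\[
q_u\sum_{v\in V}\E\big[\min\{Z_{uv},m_v\}\big]\ \le\ 1-\prod_{v\in V}(1-q_um_v).
\]
\end{lemma}

\begin{proof}
If the policy matches $u$ to $v$, \emph{mark} this match with probability $\min\{Z_{uv},m_v\}/Z_{uv}$. Since $u$ is matched at most once, the left-hand side is the probability that a mark occurs.

Given any history, serving $v$ produces a mark with probability at most $q_um_v$. Let $R$ be the set of online vertices not yet served. By induction on $|R|$, the conditional probability of no further mark is at least $\prod_{v\in R}(1-q_um_v)$, whichever vertex the policy serves next. Taking $R=V$ proves the lemma.
\qed
\end{proof}

\begin{lemma}
\label{lem:bench-online}
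For every $v\in V$, every $z\in\mathcal P(f_v)$, and every $A\subseteq U$,
\[
\sum_{u\in U}\big(z_u-f_v(u\mid A)\big)^+\ \le\ f_v(A).
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices whose terms are positive. By monotonicity and submodularity,
\[
z(B)\le f_v(B)\le f_v(A\cup B)\le f_v(A)+\sum_{u\in B}f_v(u\mid A).
\]
Rearranging gives the claim.
\qed
\end{proof}

\section{Ranking}
\label{sec:ranking}

\subsection{Basics}

This subsection applies to both models. It reduces the competitive ratio to one inequality for each level of offers.

\smallskip\noindent
\emph{Dual Updates.~}
All variables $\alpha_u$ and $\beta_v$ start at zero. When Ranking matches $u$ to $v$, set $\alpha_u=w_ug(y_u)$ and $\beta_v=w_u(1-g(y_u))=c_u/q_u$. Thus
\[
\ALG=\sum_{u\in U}\E[\alpha_u]+\sum_{v\in V}\E[\beta_v].
\]

\smallskip\noindent
\emph{Levels.~}
The offer of $u$ lies between $0$ and $\bar c_u=(1-\frac1e)q_uw_u$. For a level $t>0$, define
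\[
U(t)=\{u\in U:\bar c_u>t\},\qquad W(t)=\{u\in U:c_u>t\}.
\]
The set $U(t)$ is deterministic. The set $W(t)$ is a random prefix of the order by offers.

For $u\in U(t)$, let $P_u(t)$ be the probability that Ranking matches $u$ when $y_u$ is fixed so that $c_u=t$, and everything else is random. With all ranks random, let
\[
M(t)=\sum_{u\in U}\frac{1}{q_u}\,\Prb\big[u\text{ is matched and }c_u>t\big].
\]

\smallskip\noindent
\emph{Expectation of Dual Variables.~}
The offline variables are determined by the functions $P_u$, and the online variables by $M$. This gives the following sufficient condition.

\begin{lemma}
\label{lem:level}
Suppose that for every $t>0$,
\begin{equation}
\label{eq:level}
\sum_{u\in U(t)}\frac{\sigma_u-P_u(t)}{q_u}\ \le\ M(t).
\end{equation}
Then $\ALG\ge(1-\frac1e)\,\OPT$.
\end{lemma}

\begin{proof}
Substitute $t=q_uw_u(1-g(y))$. Since $g'=g$, we have $\mathrm dt=-q_uw_ug(y)\D y$, and so
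\[
\E[\alpha_u]=\int_0^1w_ug(y)\,P_u\big(q_uw_u(1-g(y))\big)\D y=\int_0^{\bar c_u}\frac{P_u(t)}{q_u}\D t.
\]
Next, write $c_u=\int_0^\infty\mathbf 1[c_u>t]\D t$ and apply Eqn.~\eqref{eq:level}:
\[
\sum_{v\in V}\E[\beta_v]=\int_0^\infty M(t)\D t\ \ge\ \sum_{u\in U}\int_0^{\bar c_u}\frac{\sigma_u-P_u(t)}{q_u}\D t.
\]
When we add these up, the terms with $P_u$ cancel. Hence $\ALG\ge\sum_u\bar c_u\sigma_u/q_u=(1-\frac1e)\,\OPT$.
\qed
\end{proof}

\subsection{Timeouts on Both Sides}

\begin{theorem}
\label{thm:timeouts}
Ranking is $(1-\frac1e)$-competitive on every uniform instance with timeouts. In particular, $1-\frac1e$ is the optimal competitive ratio for equal probabilities with arbitrary timeouts on both sides.
\end{theorem}

We prove the theorem by verifying Eqn.~\eqref{eq:level}, where now $q_u=1$.

\smallskip\noindent
\emph{Characterization of Probes.~}
Fix the ranks and the set of good edges. For $W\subseteq U$, the \emph{run on $W$} is the execution of Ranking after deleting the offline vertices outside $W$. Let $L_v(W)$ be the list of active neighbors of $v$ when $v$ arrives in this run. We say that $v$ is \emph{closed by $W$} if
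\[
|L_v(W)|\ge k_v\qquad\text{or}\qquad\text{$v$ has a good edge to a vertex of $L_v(W)$.}
\]
Equivalently, $v$ is matched or has timed out by the end of its turn in the run on $W$.

Suppose that $W$ is a prefix of the order by offers. In the full run, every arrival goes through its active neighbors in $W$ before any other vertex. By induction over the arrivals, the run on $W$ and the full run therefore make the same probes to vertices of $W$.

The next lemma compares two arbitrary nested sets, which need not be prefixes.

\begin{lemma}[Monotonicity]
\label{lem:mono}
If $W'\subseteq W$ and $v$ is closed by $W'$, then $v$ is closed by $W$.
\end{lemma}

\begin{proof}
We show that the following invariant holds between arrivals.
\begin{quote}
If $j\in W'$ is active in the run on $W'$, then $j$ is active in the run on $W$, and it has been probed no more often in the run on $W$ than in the run on $W'$.
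\end{quote}
The invariant holds initially. Suppose it holds when $v$ arrives, so that $L_v(W')$ is a sublist of $L_v(W)$. Let $j$ be active in the run on $W'$ after the turn of $v$. Then $j$ was active in both runs before this turn. If $v$ does not probe $j$ in the run on $W$, the invariant for $j$ clearly persists.

Otherwise, $j$ has fewer than $k_v$ predecessors in $L_v(W)$, and none of them has a good edge to $v$. The same is then true in the sublist $L_v(W')$, so $v$ also probes $j$ in the run on $W'$. Since $j$ remains active there, the edge $(j,v)$ is not good, and the new number of probes of $j$ in that run is less than $k_j$. Both counts grow by one. Hence $j$ also remains active in the run on $W$, and the invariant persists.

Thus $L_v(W')\subseteq L_v(W)$ for every $v$. Each of the two conditions for being closed is preserved when the list grows.
\qed
\end{proof}

Let $\gamma_v(t)$ be the probability that $v$ is closed by $W(t)$, over all ranks and edges.

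\begin{lemma}[Offline Vertices]
\label{lem:reach}
For every $t>0$ and $u\in U(t)$,
\[
\sigma_u-P_u(t)\ \le\ \sum_{v\in V}x_{uv}\,\gamma_v(t).
\]
\end{lemma}

\begin{proof}
Fix the ranks of the vertices other than $u$, and the states of the edges not incident to $u$. These determine the set $W'=W(t)\setminus\{u\}$ and the run on $W'$. Let $N$ be the set of neighbors of $u$ that are not closed by $W'$.

When $c_u=t$, the set $W'$ is exactly the prefix ahead of $u$. So a neighbor $v$ probes $u$ if and only if $v\in N$ and $u$ is still active. In other words, the members of $N$ probe $u$ in order of arrival until $u$ is matched or times out. The edges at $u$ are independent of everything that we fixed, so $u$ is matched with conditional probability $\varphi_u(N)$. By Lemma~\ref{lem:bench-timeouts},
\[
P_u(t)=\E[\varphi_u(N)]\ \ge\ \E\Big[\sum_{v\in N}x_{uv}\Big]
=\sigma_u-\sum_{v\in V}x_{uv}\,\Prb\big[v\text{ is closed by }W(t)\setminus\{u\}\big].
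\]
The last event does not depend on $y_u$, so we may compute its probability with $y_u$ random. By Lemma~\ref{lem:mono}, this probability is at most $\gamma_v(t)$.
\qed
\end{proof}

\begin{lemma}[Online Vertices]
\label{lem:closed}
For every $t>0$ and $v\in V$,
\[
\Prb\big[v\text{ is matched to a vertex of }W(t)\big]\ \ge\ s_v\,\gamma_v(t).
\]
\end{lemma}

\begin{proof}
Since $W(t)$ is a prefix, the event on the left is that $v$ is matched in the run on $W(t)$. Condition on the ranks and on the edges of earlier arrivals. This determines $L_v(W(t))$ and leaves the edges of $v$ independent.

If the list has at least $k_v$ vertices, then $v$ is surely closed, and it is matched with probability $s_v$. If the list is shorter, then $v$ is closed exactly when it is matched. In both cases the inequality holds conditionally.
\qed
\end{proof}

Applying Lemmas~\ref{lem:reach}, \ref{lem:bench-timeouts}, and \ref{lem:closed} in this order, we get
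\[
\sum_{u\in U(t)}\big(\sigma_u-P_u(t)\big)
\ \le\ \sum_{v\in V}\gamma_v(t)\sum_{u\in U}x_{uv}
\ \le\ \sum_{v\in V}s_v\,\gamma_v(t)
\ \le\ M(t).
\]
This is Eqn.~\eqref{eq:level}, and Theorem~\ref{thm:timeouts} follows from Lemma~\ref{lem:level}.

\begin{remark}
Ranking only needs to observe when a vertex times out. For equal probabilities, the theorem therefore extends to unknown random timeouts with any joint distribution that is independent of the edges and ranks. We simply condition on the timeouts, and may even reveal them to the offline policy.
\end{remark}

\subsection{Polymatroid Arrivals}

\begin{theorem}
\label{thm:poly}
Ranking is $(1-\frac1e)$-competitive for polymatroid arrivals with arbitrary weights and conversion rates. This ratio is optimal.
\end{theorem}

We again verify Eqn.~\eqref{eq:level}.

\smallskip\noindent
\emph{Characterization of Matching.~}
A \emph{removal chain} is a Markov chain on subsets of $U$ with one step for each online vertex, in order of arrival. It is specified by a starting set and a kernel $\pi$. In state $H$, step $v$ removes at most one element, and it removes $j\in H$ with probability $\pi_v(j,H)$. We write $H_v$ for the state just before step $v$.

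Fix the ranks. From now on, $\pi$ denotes the kernel
\[
\pi_v(j,H)=q_j\,f_v\big(j\mid\{i\in H:c_i>c_j\}\big).
\]
It is a valid kernel because the marginal values telescope, so that $\sum_{j\in H}\pi_v(j,H)\le f_v(H)\le1$.

The probability that Ranking matches a vertex $j$ at step $v$ depends only on the unmatched vertices ahead of $j$. Hence the unmatched part of any prefix of the order is a removal chain with kernel $\pi$. Let $A_v(t)$ be the set of unmatched vertices of $W(t)$ when $v$ arrives. At this arrival Ranking matches $u$ with probability $q_uz_u$, and $z(A_v(t))=f_v(A_v(t))$ by telescoping. Therefore
\begin{equation}
\label{eq:M}
M(t)=\sum_{v\in V}\E\big[f_v(A_v(t))\big].
\end{equation}

\begin{lemma}[Coupling]
\label{lem:coupling}
Let $(H_v)$ be a removal chain with kernel $\pi$. Let $(H'_v)$ be a removal chain whose kernel $\pi'$ satisfies $\pi'_v(j,H)\ge\pi_v(j,H)$ for all $v$, $H$, and $j\in H$. If the starting set of $(H'_v)$ is contained in that of $(H_v)$, then the chains can be coupled so that $H'_v\subseteq H_v$ for every $v$.
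\end{lemma}

\begin{proof}
Suppose that the states before step $v$ are $H'\subseteq H$. By Eqn.~\eqref{eq:submod}, every $j\in H'$ satisfies
\[
\pi'_v(j,H')\ \ge\ \pi_v(j,H')\ \ge\ \pi_v(j,H).
\]
So for each $j\in H'$, we can let both chains remove $j$ together with probability $\pi_v(j,H)$. We couple the remaining probability arbitrarily. On that remaining event, the larger set loses either nothing or an element outside $H'$. In every case the inclusion is preserved.
\qed
\end{proof}

The success of a vertex $u$ at an arrival excludes the success of the vertices ahead of it. The next lemma shows that $u$ does at least as well as it would if its attempts were independent of those vertices.

\begin{lemma}[Decoupling]
\label{lem:decouple}
Fix $t>0$, a vertex $u\in U(t)$, and the ranks of the other vertices. Let $(H_v)$ be the removal chain with kernel $\pi$ that starts from $W(t)\setminus\{u\}$. If $c_u=t$, then
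\[
\Prb[u\text{ is never matched}]\ \le\ \E\Big[\prod_{v\in V}\big(1-q_uf_v(u\mid H_v)\big)\Big].
\]
\end{lemma}

\begin{proof}
Write $h_v(H)=q_uf_v(u\mid H)$. Suppose that $u$ is unmatched when $v$ arrives, and that $H$ is the set of unmatched vertices ahead of $u$. Then $v$ is matched to $j\in H$ with probability $\pi_v(j,H)$, and to $u$ with probability $h_v(H)$. These events are disjoint. Moreover, for every $H$,
\[
h_v(H)+\sum_{j\in H}\pi_v(j,H)\ \le\ f_v(H\cup\{u\})\ \le\ 1.
\]
Define
\[
\pi'_v(j,H)=\frac{\pi_v(j,H)}{1-h_v(H)}
\]
if $h_v(H)<1$. If $h_v(H)=1$, then every $\pi_v(j,H)$ is zero, and we set $\pi'_v(j,H)=0$. Thus $\pi'$ is a valid kernel and $\pi'\ge\pi$.

From state $H$, the probability of a given transition \emph{together with} $u$ staying unmatched equals $1-h_v(H)$ times the probability of that transition under $\pi'$. Multiplying over the steps and summing over trajectories gives
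\[
\Prb[u\text{ is never matched}]=\E\Big[\prod_{v\in V}\big(1-h_v(H'_v)\big)\Big],
\]
where $(H'_v)$ has kernel $\pi'$ and starts from $W(t)\setminus\{u\}$. By Lemma~\ref{lem:coupling}, we may assume that $H'_v\subseteq H_v$ for all $v$. Then $h_v(H'_v)\ge h_v(H_v)$ by Eqn.~\eqref{eq:submod}, which proves the lemma.
\qed
\end{proof}

\smallskip\noindent
\emph{Comparison with the Benchmark.~}
Run the offline policy with its own randomness, so that the vectors $Z_v$ are independent of the ranks and of all removal chains.

\begin{lemma}[Offline Vertices]
\label{lem:deficit}
For every $t>0$ and $u\in U(t)$,
\[
\frac{\sigma_u-P_u(t)}{q_u}\ \le\ \sum_{v\in V}\E\Big[\big(Z_{uv}-f_v(u\mid A_v(t))\big)^+\Big],
\]
where all ranks on the right-hand side, including $y_u$, are random.
\end{lemma}

\begin{proof}
Let $(H_v)$ be the chain of Lemma~\ref{lem:decouple}, now with the ranks of the vertices other than $u$ random. Apply Lemma~\ref{lem:bench-offline} to each of its trajectories, with $m_v=f_v(u\mid H_v)$. This gives
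\[
P_u(t)\ \ge\ \E\Big[1-\prod_{v\in V}\big(1-q_uf_v(u\mid H_v)\big)\Big]
\ \ge\ q_u\sum_{v\in V}\E\big[\min\{Z_{uv},f_v(u\mid H_v)\}\big].
\]
Subtracting from Eqn.~\eqref{eq:sigma} and dividing by $q_u$, we obtain
\[
\frac{\sigma_u-P_u(t)}{q_u}\ \le\ \sum_{v\in V}\E\Big[\big(Z_{uv}-f_v(u\mid H_v)\big)^+\Big].
\]

The law of $(H_v)$ does not involve $y_u$, so we may draw $y_u$ uniformly as well. Given all ranks, $(H_v)$ and $(A_v(t))$ are removal chains with kernel $\pi$. They start from $W(t)\setminus\{u\}$ and $W(t)$, respectively. By Lemma~\ref{lem:coupling}, we can couple them, independently of the offline policy, so that $H_v\subseteq A_v(t)$ for all $v$. Eqn.~\eqref{eq:submod} then gives $f_v(u\mid H_v)\ge f_v(u\mid A_v(t))$, and the lemma follows.
\qed
\end{proof}

The sets $A_v(t)$ in Lemma~\ref{lem:deficit} are the same for every $u$. We can therefore sum over $u$, and apply Lemma~\ref{lem:bench-online} and Eqn.~\eqref{eq:M}:
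\[
\sum_{u\in U(t)}\frac{\sigma_u-P_u(t)}{q_u}
\ \le\ \sum_{v\in V}\E\Big[\sum_{u\in U}\big(Z_{uv}-f_v(u\mid A_v(t))\big)^+\Big]
\ \le\ \sum_{v\in V}\E\big[f_v(A_v(t))\big]
\ =\ M(t).
\]
This is Eqn.~\eqref{eq:level}, and Theorem~\ref{thm:poly} follows from Lemma~\ref{lem:level}.

\appendix

\section{Examples of Polymatroid Arrivals}
\label{app:examples}

Consider a platform that interacts with one arrival at a time, where different arrivals behave independently. Theorem~\ref{thm:poly} applies if each arrival $v$ has a monotone submodular function $f_v:2^U\to[0,1]$, with $f_v(\emptyset)=0$, that has the following two properties.
\begin{enumerate}
\item[(a)] Whatever the platform does, $v$ selects a member of $S$ with probability at most $f_v(S)$, for every $S\subseteq U$.
\item[(b)] For every ordered list of unmatched vertices, the platform can realize the greedy vector of that list.
\end{enumerate}
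Property (b) lets the platform run Ranking. By property (a), any offline policy for the platform is a randomized offline policy in our model, since whatever else it observes during an arrival can be simulated given the outcome of that arrival.

\smallskip\noindent
\emph{Probing under a Matroid Constraint.~}
Suppose that $v$ accepts each proposal independently with probability $p_v$, and selects the first one that it accepts. The proposed vertices must form an independent set in a matroid with rank function $r_v$, in which the non-neighbors of $v$ are loops. In addition, $v$ leaves after an independent random number $K_v$ of proposals. With the convention $0^0=1$, let
\[
f_v(S)=\E\Big[1-(1-p_v)^{\min\{K_v,\,r_v(S)\}}\Big].
\]
For each value of $K_v$, the expression in brackets is a concave nondecreasing function of a matroid rank. Hence $f_v$ is monotone and submodular.

Given $K_v$, at most $\min\{K_v,r_v(S)\}$ proposals come from $S$, so (a) follows as in Lemma~\ref{lem:bench-timeouts}. For (b), go down the list and skip each vertex that is spanned by its predecessors. A vertex $u$ with predecessor set $H$ is then selected with probability
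\[
\mathbf 1\big[r_v(H\cup\{u\})>r_v(H)\big]\cdot\Prb\big[K_v>r_v(H)\big]\cdot p_v(1-p_v)^{r_v(H)}\ =\ f_v(u\mid H).
\]

\smallskip\noindent
\emph{Pages with Several Positions.~}
Suppose that $v$ has a set $N_v$ of relevant advertisers, and a page whose positions have click probabilities $\lambda_{v1}\ge\lambda_{v2}\ge\cdots\ge0$ summing to at most one. Each advertiser takes at most one position, and $v$ clicks at most once. Let
\[
f_v(S)=\sum_{i=1}^{|S\cap N_v|}\lambda_{vi},
\]
where $\lambda_{vi}=0$ beyond the end of the page. This is the familiar polymatroid of position auctions~\cite{GMP}. Property (a) holds because $S$ can at best occupy the top $|S\cap N_v|$ positions. For (b), fill the positions with relevant advertisers in list order. Together with the conversion rates, this gives the separable success probabilities $q_u\lambda_{vi}$.

\smallskip\noindent
\emph{Arbitrary Inventories.~}
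If $u$ can be matched $b_u$ times, earning $w_u$ each time, replace it by $b_u$ copies. Evaluate $f_v$ on a set of copies by evaluating it on their originals. The new function is monotone and submodular. Its greedy vectors give positive probability only to the first unmatched copy of each vertex, so they are greedy vectors of the original function. An offline policy can use the copies one after another. Theorem~\ref{thm:poly} therefore holds for all inventories.

\section{Offline Timeouts with Unequal Probabilities}
\label{app:unequal}

The second condition in the definition of a uniform instance cannot be dropped. The proof is the standard argument against edge weights without disposal (cf.~\cite{AGKM}).

\begin{proposition}
If offline vertices have timeouts and $p_{uv}=p_v$ may depend on $v$, then no online algorithm has a positive constant competitive ratio.
\end{proposition}

\begin{proof}
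Take one offline vertex with weight one and timeout one. Let $v_1,\dots,v_n$ be adjacent to it, with probabilities $p_i=n^{\,i-n}$. Let $a_i$ be the probability that the algorithm probes the edge of $v_i$ when they arrive in this order. At most one probe is possible, so $a_j\le1/n$ for some $j$.

End the instance after $v_j$. Then $\OPT=p_j$, while
\[
\ALG\ \le\ a_jp_j+\sum_{i<j}a_ip_i\ \le\ \frac{p_j}{n}+\frac{p_j}{n}.
\]
The ratio is thus at most $2/n$, and $n$ is arbitrary.
\qed
\end{proof}

\end{document}
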